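\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Face}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Crystalline energies and unbounded reactions]{Brezis-Oswald uniqueness for crystalline energies and unbounded reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

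\begin{abstract}
We study the non-negative critical points of
\[
J(v)=\int_\Omega H(Dv)-F(x,v)\,dx,\qquad v\in W^{1,p}_0(\Omega),
\]
on an arbitrary domain $\Omega\subseteq\R^N$, for a convex, positively $p$-homogeneous $H$ and a non-increasing ratio $\partial_tF(x,t)/t^{p-1}$. Mosconi proved that they are all proportional when $H$ is strictly convex and $\partial_tF$ is bounded in $x$. We show that either assumption can be dropped in every dimension, and that both can be dropped, leaving only local integrability in $x$, if and only if $N\le 2$. For $N\ge3$ we give a counterexample with a reaction in weak $L^{N-1}$, and prove that $N-1$ is the exact threshold when the segments in $\{H=1\}$ are parallel.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Brezis and Oswald \cite{BO} proved that the Dirichlet problem for $-\Delta u=f(x,u)$ has at most one positive solution if $f(x,t)/t$ strictly decreases in $t$, and D\'iaz and Sa\'a \cite{DS} did the same for the $p$-Laplacian. Mosconi \cite{M} extended this principle to the functionals
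\begin{equation}\label{J}
J(v)=\int_\Omega H(Dv)-F(x,v)\,dx,\qquad F(x,t)=\int_0^tf(x,s)\,ds,
\end{equation}
where $H$ is positively $p$-homogeneous but need not be differentiable or even, and $f(x,t)/t^{p-1}$ is only non-increasing. By \cite[Theorem 1.1]{M}, on a domain of finite measure the non-negative critical points of $J$ are multiples of one another. That theorem rests on two further assumptions.
\begin{enumerate}
\item {\em Strict convexity of $H$}. For two critical points $u$ and $v$, the Picone inequality places $D\log u$ and $D\log v$ on a common face of a level set of $H$. This ends the proof only if the faces are points, so it leaves out all crystalline energies, such as $H(z)=\max_i|z_i|^p$.
\item {\em Boundedness of $f$ in $x$}. This gives continuity and a strong minimum principle for the critical points, but it leaves out singular weights and potentials.
\end{enumerate}
One would like a theorem with neither assumption. We prove that such a theorem holds in the plane and is false in every higher dimension.

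\subsection{Main results}

Set $f^*(x,t)=\sup_{0\le s\le t}|f(x,s)|$. We denote by $L^{\exp}(\Omega)$ the set of measurable $b$ such that $\int_{\{|b|>M\}}e^{|b|/M}dx<\infty$ for some $M>0$; it contains $L^\infty(\Omega)$. As in \cite{M}, $C_+(J)$ is the set of non-negative, non-trivial energy critical points of $J$ (see Definition \ref{defecp}).

\begin{theorem}\label{Mth}
Let $\Omega\subseteq\R^N$ be open and connected, let $p>1$ and assume that
\begin{itemize}
\item[i)] $H:\R^N\to[0,\infty[$ is convex, positively $p$-homogeneous and positive outside the origin;
\item[ii)] $f:\Omega\times[0,\infty[\,\to\R$ is Carath\'eodory and $f^*(\cdot,t)\in L^1_\loc(\Omega)$ for all $t>0$;
\item[iii)] $t\mapsto f(x,t)/t^{p-1}$ is non-increasing on $]0,\infty[$ for a.\,e.\,$x$.
\end{itemize}
Assume also one of the following conditions:
\begin{itemize}
\item[(a)] $N\le2$;
\item[(b)] $H$ is strictly convex;
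\item[(c)] $f^*(\cdot,t)\in L^{p'}_\loc(\Omega)$ and $f(\cdot,t)_+\in L^{\exp}(\Omega)$ for all $t>0$;
\item[(d)] $N\ge 3$, the segments contained in $\{H=1\}$ are all parallel, and $f(\cdot,t)_+\in L^{N-1}(\Omega)+L^\infty(\Omega)$ for all $t>0$.
\end{itemize}
Then the following holds for any $u\in C_+(J)$.
\begin{enumerate}
\item The function $u$ is a.\,e.\,positive, $J(u)\le J(v)$ for all $0\le v\in W^{1,p}_0(\Omega)$, and
\[
C_+(J)=\big\{t\,u:\ t>0,\ f(\cdot,t\,u)=t^{p-1}f(\cdot,u)\ \text{a.\,e.}\big\}.
\]
\item If the ratio in {\em iii)} is strictly decreasing for all $x$ in a set of positive measure, then $C_+(J)=\{u\}$.
\item If $f$ is independent of $x$ and $C_+(J)\ne\{u\}$, then $u$ minimises $\int_\Omega H(Dv)\,dx/\int_\Omega v^p\,dx$ over the non-negative $v\in W^{1,p}_0(\Omega)\setminus\{0\}$.
\end{enumerate}
\end{theorem}

For $N\ge3$, assumptions {\em i)}--{\em iii)} alone are not enough.

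\begin{theorem}\label{Mth2}
Let $N\ge3$, $p>1$ and $H(z)=\|z\|^p/p$, where $\|\cdot\|$ is a norm whose closed unit ball $K$ satisfies
\begin{equation}\label{belt}
K'\times[-\delta,\delta]\subseteq K\subseteq K'\times\R
\end{equation}
for some $K'\subseteq\R^{N-1}$ and $\delta>0$. There are a bounded convex domain $\Omega$, a segment $S\Subset\Omega$ and a reaction $f$ satisfying {\em ii)}, {\em iii)} and
\[
0\le f(x,t)\le \frac{C}{\dist(x,S)},
\]
such that $C_+(J)$ contains infinitely many linearly independent Lipschitz functions.
\end{theorem}

\begin{remark}
We comment on the scope and the sharpness of these statements.
\begin{itemize}
\item Each of the cases (b) and (c) contains \cite[Theorem 1.1]{M}. The first drops boundedness of $f$, the second drops strict convexity of $H$. Case (a), which is the main positive result, drops both. The measure of $\Omega$ may always be infinite.
\item Condition \eqref{belt} holds for the cube and for $\overline{B}_1+[-\delta e_N,\delta e_N]$, whose boundary segments are parallel. Since $1/\dist(\cdot,S)$ lies in weak $L^{N-1}$, both the dimension in (a) and the exponent in (d) are optimal. Letting $N\to\infty$, we also see that $L^{\exp}$ in (c) cannot be replaced by $L^q$ with a finite $q$ independent of $N$.
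\item In the plane, locally integrable coefficients cannot be replaced by measures, see Remark \ref{remex}.
\item In cases (a) and (c), convexity of $H$ can be weakened to continuity, see Remark \ref{remnc}.
\item One range is left open. For $N\ge3$ and a general $H$, we do not know whether $L^{\exp}$ in (c) can be replaced by $L^q$ with $N-1\le q<\infty$.
\end{itemize}
\end{remark}

\subsection{Related results and motivations}

For $f=a(x)\,t^{p-1}$ the problem is the simplicity of a principal eigenvalue. Kawohl, Lucia and Prashanth \cite{KLP} proved simplicity on any domain and for any $a\in L^1_\loc$, when $H$ is differentiable and strictly convex; see also \cite{HPR} for Morrey potentials and $x$-dependent operators. Case (b) combines the ideas of \cite{KLP} and \cite{M} and needs no new method. Our theorems show that, without strict convexity, the generality of \cite{KLP} survives exactly for $N\le2$. Mosconi, Riey and Squassina \cite{MRS} raised the question of simplicity for $H(z)=\max_i|z_i|^2$, a constant weight and a convex planar domain. This is a particular instance of (a) and of (c), but our concern here is with rough dependence on $x$.

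For convex functionals that are not strictly convex, uniqueness has been studied through the level sets of minimisers and of their differences \cite{LM,BB,L2}, and through translation invariance \cite{L1}. Both themes appear below. Those papers work with continuous minimisers, whereas under {\em ii)} a critical point need not be locally bounded.

We use several known devices. The non-smooth Picone inequality, and the way assertion {\em (3)} follows from proportionality, come from \cite{M}. Positivity is obtained by the logarithmic estimate, as in \cite{BP}. We test with truncations as in the $L^1$ theory of \cite{BG}. The transport argument is inspired by the renormalisation method of DiPerna and Lions \cite{DL}, and the reduction of a planar continuity equation to the level sets of a first integral is in the spirit of \cite{ABC}.

\subsection{Outline of the proof}

From two critical points $u,v$ we build an intermediate solution $U$, with flux $\sigma$, and a bounded function $w$ of the ratio $v/u$, such that
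\[
\sigma\in\partial H(DU\pm U\,Dw),\qquad -\Div\sigma=f(x,U).
\]
It follows that $(\sigma,Dw)=0$, so $w$ is constant along the flow of $\sigma$. By comparing $U$ with its translates we prove that $|Dw|$ is constant along the flow as well. The set where $|Dw|$ is of order one is therefore invariant, and on it $|DU|\ge c\,U$. The flow must stop where $U$ is largest on this set, yet it cannot slow down. This forces the reaction to be singular.

For an $L^1$ reaction, the comparison with a translate by $h$ is effective only where $|U(x+h)-U(x)|\le C|h|$. In the plane the remaining points can be controlled, because the flux between the levels $t-r$ and $t+r$ of $w$ is $O(r)$ for a.\,e.\,$t$. Moreover, a planar level set of $w$ meets a level set of $U$ in points, each of which carries a definite amount of flux. To stop the flow one then needs a jump of the flux, which an $L^1$ reaction cannot produce. For $N\ge3$ the flow can instead focus at one point of each level set of $w$, and this is the mechanism of Theorem \ref{Mth2}.

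\subsection{Structure of the paper}
Section \ref{Spre} collects notations and the basic properties of critical points. Section \ref{Sflat} proves the transport of $|Dw|$, and Section \ref{Srig} deduces that $w$ is constant. Theorem \ref{Mth2} is proved in Section \ref{Sex} and Theorem \ref{Mth} in Section \ref{Smain}.

\section{Preliminaries}\label{Spre}

From now on $\Omega$ is open and connected and {\em i)}--{\em iii)} are in force.

\subsection{Notations}
The scalar product is $(\cdot,\cdot)$, $B_r$ is the ball of radius $r$ about $0$, and $\one_E$ is the indicator of $E$. We write $x=(x',x_N)$, and $D'$ is the gradient in $x'$. Suprema of measurable functions are essential. We set
\[
T_\ell(s)=\max\{-\ell,\min\{s,\ell\}\},\qquad \delta_hv(x)=v(x+h)-v(x).
\]
The space $W^{1,p}_0(\Omega)$ is the closure of $C^\infty_c(\Omega)$ in $W^{1,p}(\Omega)$, and its elements are extended by zero. We denote by $\T_c$ the set of bounded functions in $W^{1,p}(\Omega)$ with compact support in $\Omega$. For $0\le U\in W^{1,p}_0(\Omega)$ we let
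\[
\T_U=\{\varphi\in W^{1,p}(\Omega): |\varphi|\le C\,U\ \text{for some } C\}.
\]
By mollification, a distributional equation $-\Div\sigma=g$ with $\sigma\in L^{p'}_\loc$ and $g\in L^1_\loc$ can be tested with any function in $\T_c$.

\subsection{Functional inequalities and approximation}
For $n\ge2$, $1\le q<\infty$ and Sobolev functions on $\R^n$ we will use
\begin{equation}\label{Sob}
\|\phi\|_{n/(n-1)}\le C\,\|D\phi\|_1,\qquad \|\phi\|_q\le C\,|\{\phi\ne0\}|^{1/n}\,\|D\phi\|_q.
\end{equation}
If $b\in L^{\exp}(\Omega)$, then $b\in L^q(\Omega)+L^\infty(\Omega)$ for all finite $q$, and Jensen's inequality gives
\begin{equation}\label{exp}
\int_A|b|\,dx\le C\,|A|\log\big(e+1/|A|\big)\qquad\text{if }A\subseteq\Omega,\ 0<|A|<\infty.
\end{equation}

\begin{lemma}\label{approx}
Any $\varphi\in\T_U$ is the $W^{1,p}$ limit of functions $\varphi_n\in\T_c$ lying between $0$ and $\varphi$, each of which vanishes on $\{U<k_n\}$ for some $k_n>0$. In particular $\T_U\subseteq W^{1,p}_0(\Omega)$.
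\end{lemma}

\begin{proof}
Treating $\varphi_\pm$ separately, we may assume $0\le\varphi\le C\,U$. Choose $U_n\in C^\infty_c(\Omega)$ converging to $U$ and set $\varphi_n=\min\{(\varphi-1/n)_+,C\,(U_n)_+\}$. The lattice operations are continuous on $W^{1,p}$, so $\varphi_n\to\varphi$.
\end{proof}

\subsection{Convex $p$-homogeneous functions}
By {\em i)}, $c\,|z|^p\le H(z)\le C\,|z|^p$. The {\em face} of $\xi\in\R^N$ is the set $\Face(\xi)=\{z:\xi\in\partial H(z)\}$.

\begin{proposition}\label{convex}
Each face $\Face(\xi)$ is convex, and both $H$ and $(\xi,\cdot)$ are constant on it. If $z\in\Face(\xi)$, $\bar z\in\Face(\bar\xi)$ and $t\ge0$, then $t\,z\in\Face(t^{p-1}\xi)$ and
\begin{gather}
(\xi,z)=p\,H(z),\qquad c\,|z|^{p-1}\le|\xi|\le C\,|z|^{p-1},\label{euler}\\
|z|^p\le C_0\big[(\xi-\bar\xi,z-\bar z)+|\bar z|^p\big].\label{coer}
\end{gather}
If moreover $z\pm y\in\Face(\xi)$, then
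\begin{equation}\label{flat}
(\xi,y)=0,\qquad |y|\le C\,|z|,\qquad |(\bar\xi,y)|\le(\xi-\bar\xi,z-\bar z).
\end{equation}
The constants depend only on $H$ and $p$.
\end{proposition}

\begin{proof}
The face is the set of maximisers of the concave function $(\xi,\cdot)-H$, so it is convex, and it scales as stated. Differentiating $t\,(\xi,z)-t^pH(z)$ at its maximum point $t=1$ gives $(\xi,z)=p\,H(z)$. The maximum value is thus $(p-1)H(z)$, whence $H$ and $(\xi,\cdot)$ are constant on the face. The lower bound on $|\xi|$ follows from $(\xi,z)\ge c\,|z|^p$, and the upper one from scaling and the local Lipschitz continuity of $H$. Next,
\[
(\xi-\bar\xi,z-\bar z)\ge c\,|z|^p-C\,|z|^{p-1}|\bar z|-C\,|\bar z|^{p-1}|z|,
\]
and Young's inequality gives \eqref{coer}. The first two assertions in \eqref{flat} follow from the constancy of $(\xi,\cdot)$ and $H$ on the face. The third follows from the first and the monotonicity inequality $(\xi-\bar\xi,z\pm y-\bar z)\ge0$.
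\end{proof}

\subsection{Energy critical points}
For $0\le v\in W^{1,p}_0(\Omega)$ we define $J(v)$ by \eqref{J} if $F(\cdot,v)\in L^1(\Omega)$, and set $J(v)=+\infty$ otherwise. Under the assumptions of \cite{M}, this convention and the next definition agree with the ones used there.

\begin{defn}\label{defecp}
A non-negative $u\in W^{1,p}_0(\Omega)\setminus\{0\}$ belongs to $C_+(J)$ if $F(\cdot,u)$ and $f(\cdot,u)\,u$ are in $L^1(\Omega)$ and $u$ minimises
\[
J_u(v)=\int_\Omega H(Dv)-f(x,u)\,v\,dx\quad\text{on}\quad V_u=\{v\in W^{1,p}_0(\Omega):f(\cdot,u)\,v\in L^1(\Omega)\}.
\]
\end{defn}

\begin{proposition}\label{propEL}
Let $0\le u\in W^{1,p}_0(\Omega)\setminus\{0\}$ satisfy $F(\cdot,u),\,f(\cdot,u)\,u\in L^1(\Omega)$. Then $f(\cdot,u)\in L^1_\loc(\Omega)$, and $u\in C_+(J)$ if and only if there is $\xi\in L^{p'}(\Omega;\R^N)$ with
\begin{equation}\label{EL}
\xi\in\partial H(Du)\ \text{a.\,e.},\qquad-\Div\xi=f(\cdot,u)\ \text{in distributions}.
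\end{equation}
In this case \eqref{EL} can be tested with any $\varphi\in V_u$. In particular
\begin{equation}\label{id}
p\int_\Omega H(Du)\,dx=\int_\Omega f(x,u)\,u\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Local integrability follows from $|f(\cdot,u)|\le f^*(\cdot,1)+|f(\cdot,u)|\,u$, and it implies $\T_c\subseteq V_u$. If \eqref{EL} holds, it extends to $\varphi\in V_u$ by Lemma \ref{approx} with $U=|\varphi|$ and dominated convergence. The subgradient inequality then shows that $u$ minimises $J_u$.

Conversely, let $u\in C_+(J)$. The functional $I(G)=\int_\Omega H(G)\,dx$ is convex and continuous on $L^p(\Omega;\R^N)$, and its directional derivative satisfies $\int_\Omega f(x,u)\,\varphi\,dx\le I'(Du;D\varphi)$ for $\varphi\in V_u$. By the Hahn-Banach theorem, the linear form $D\varphi\mapsto\int_\Omega f(x,u)\,\varphi\,dx$ extends to some $\xi\in\partial I(Du)\subseteq L^{p'}(\Omega;\R^N)$. Comparing $I(Du)$ with $I(Du+z\one_A)$ for $z\in\mathbb Q^N$ and $|A|<\infty$ gives $\xi\in\partial H(Du)$ a.\,e.
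\end{proof}

\begin{lemma}[Positivity]\label{pos}
If $u\in C_+(J)$, then $u>0$ a.\,e.\,and $\log u\in W^{1,p}_\loc(\Omega)$.
\end{lemma}

\begin{proof}
By {\em iii)} and continuity, $f(x,t)\ge f(x,1)\,t^{p-1}$ for $t\in[0,1]$. Hence, for all $\eps>0$,
\[
-\frac{f(\cdot,u)}{(u+\eps)^{p-1}}\le b:=|f(\cdot,1)|+|f(\cdot,u)|\,u\in L^1_\loc(\Omega).
\]
Test \eqref{EL} with $\eta^p/(u+\eps)^{p-1}$, where $0\le\eta\in C^\infty_c(\Omega)$. By \eqref{euler} and Young's inequality,
\[
\int_\Omega\eta^p\,|D\log(u+\eps)|^p\,dx\le C\int_\Omega|D\eta|^p+b\,\eta^p\,dx.
\]
Let $B\Subset\Omega$ be a ball where $u$ is not a.\,e.\,zero. The functions $\log(u+\eps)$, $\eps<1$, are uniformly bounded on a subset of $B$ of positive measure, so by Poincar\'e's inequality they are bounded in $W^{1,p}(B)$. Thus $u>0$ a.\,e.\,in $B$ and $\log u\in W^{1,p}(B)$. Connectedness of $\Omega$ concludes the proof.
\end{proof}

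\begin{lemma}[Boundedness]\label{bdd}
If $N\ge2$ and $f(\cdot,1)_+\in L^N(\Omega)+L^\infty(\Omega)$, any $u\in C_+(J)$ is bounded.
\end{lemma}

\begin{proof}
For $k\ge1$ let $A_k=\{u>k\}$ and $\phi=(u-k)_+$. On $A_1$ we have $f(\cdot,u)\le b\,u^{p-1}$ with $b=f(\cdot,1)_+\in L^N(A_1)$. Testing with $\phi$ and using H\"older's inequality and \eqref{Sob},
\[
\begin{split}
\|D\phi\|_p^p&\le C\int_\Omega b\,(\phi^p+k^{p-1}\phi)\,dx\le C\,\|D(\phi^p)\|_1+C\,k^{p-1}\|D\phi\|_1\\
&\le C\,|A_k|^{(p-1)/N}\|D\phi\|_p^p+C\,k^{p-1}|A_k|^{1/p'}\|D\phi\|_p.
\end{split}
\]
For large $k$ this gives $\|D\phi\|_p\le C\,k\,|A_k|^{1/p}$, and then $y(k):=\|\phi\|_1\le C\,k\,|A_k|^{1+1/N}$ by \eqref{Sob}. Since $y'=-|A_k|$ a.\,e., we get $(y^{1/(N+1)})'\le-c\,k^{-N/(N+1)}$ as long as $y>0$. The right-hand side is not integrable at infinity, so $y$ vanishes at a finite $k$.
\end{proof}

\section{Flat pairs}\label{Sflat}

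The following notion isolates the structure produced by two critical points.

\begin{defn}\label{defflat}
Let $U\in W^{1,p}_0(\Omega)$ be a.\,e.\,positive and $w\in W^{1,p}_\loc(\Omega)\cap L^\infty(\Omega)$. We call $(U,w)$ a {\em flat pair}, with flux $\sigma\in L^{p'}(\Omega;\R^N)$ and source $g\in L^1_\loc(\Omega)$, if $g\,U\in L^1(\Omega)$ and
\begin{equation}\label{pair}
DU\pm U\,Dw\in\Face(\sigma)\ \text{a.\,e.},\qquad-\Div\sigma=g\ \text{in distributions}.
\end{equation}
A function $b\in L^\infty(\Omega)$ is {\em invariant} if
\begin{equation}\label{inv}
\int_\Omega b\,L\varphi\,dx=0\quad\forall\varphi\in\T_U,\qquad\text{where } L\varphi=(\sigma,D\varphi)-g\,\varphi.
\end{equation}
\end{defn}

In this section and the next we fix a flat pair and set
\[
\D_h=(\delta_h\sigma,\delta_hDU)\ge0,\qquad \D_h^\ell=\D_h\,\one_{\{|\delta_hU|<\ell\}}.
\]
By Proposition \ref{convex}, almost everywhere $DU\in\Face(\sigma)$ and
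\begin{gather}
(\sigma,Dw)=0,\qquad U\,|Dw|\le C\,|DU|,\qquad(\sigma,DU)\ge c\,|DU|^p,\label{basic}\\
U(x+h)\,\big|\big(\sigma(x),Dw(x+h)\big)\big|\le\D_h(x).\label{key}
\end{gather}

By Lemma \ref{approx}, it is enough to check \eqref{inv} for those $\varphi\in\T_c$ that vanish on $\{U<k\}$ for some $k>0$. Hence constants are invariant. Bounded a.\,e.\,limits of invariant functions are invariant. Finally,
\begin{equation}\label{psi}
b\ \text{invariant},\quad\psi\ \text{bounded and Borel}\quad\Longrightarrow\quad\psi(w)\,b\ \text{invariant}.
\end{equation}
Indeed, $L(\psi(w)\varphi)=\psi(w)L\varphi$ for $\psi\in C^1$ by \eqref{basic}, so the image under $w$ of the finite signed measure $b\,L\varphi\,dx$ is zero.

\begin{lemma}[Comparison with translates]\label{trans}
For any $\Omega'\Subset\Omega$ there is a non-decreasing function $\omega$, with $\omega(0^+)=0$, such that for all small $h$
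\begin{equation}\label{tr1}
\int_{\Omega'}\D_h^\ell\,dx\le\ell\,\omega(|h|)\qquad\forall\ell>0.
\end{equation}
If $g\in L^{p'}_\loc(\Omega)$, one can also require
\begin{equation}\label{tr2}
\int_{\Omega'}\D_h\,dx\le|h|\,\omega(|h|).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\eta\in C^\infty_c(\Omega)$ equal $1$ on $\Omega'$. Testing $-\Div\delta_h\sigma=\delta_hg$ with $\eta\,T_\ell(\delta_hU)$ gives
\[
\int_{\Omega'}\D^\ell_h\,dx\le\int_\Omega|T_\ell(\delta_hU)|\,\big(\eta\,|\delta_hg|+|D\eta|\,|\delta_h\sigma|\big)\,dx.
\]
The last factor tends to $0$ in $L^1$ as $h\to0$, which proves \eqref{tr1}. If $g\in L^{p'}_\loc$, it tends to $0$ in $L^{p'}$, while $\|T_\ell(\delta_hU)\|_p\le|h|\,\|DU\|_p$. Letting $\ell\to\infty$ gives \eqref{tr2}.
\end{proof}

\begin{theorem}[Transport of the gradient]\label{transport}
Suppose that $N=2$ or that $g\in L^{p'}_\loc(\Omega)$. Then for any $\eps\in\,]0,1[$ the indicator of
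\[
E_\eps=\{x\in\Omega:\eps<|Dw(x)|<1/\eps\}
\]
is invariant.
\end{theorem}

\begin{proof}
{\em Step 1: a regularisation of $|Dw|$.} Let $\chi(s)=(1-s^2)_+^2$ and define $\gamma$ by
\[
\gamma(|y|)=\fint_{B_1}\chi\big((y,h)\big)\,dh,\qquad y\in\R^N.
\]
This is a decreasing homeomorphism of $[0,\infty[$ onto $]0,1]$. Fix $\varphi\in\T_c$, supported in an open set $\Omega'\Subset\Omega$ and vanishing on $\{U<k\}$ for some $k>0$. It suffices to prove that
\begin{equation}\label{goal}
\int_\Omega\beta\big(\gamma(|Dw|)\big)\,L\varphi\,dx=0\qquad\forall\beta\in C^1_c(]0,1[),
\end{equation}
since we can then let $\beta$ increase to the indicator of $]\gamma(1/\eps),\gamma(\eps)[$.

Choose $\zeta\in C^1_c(]-1,1[)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]$. For small $r>0$ and $0<\ell\le k/2$ set
\[
m(x)=\fint_{B_r}\chi\Big(\frac{\delta_hw(x)}r\Big)\,\zeta\Big(\frac{\delta_hU(x)}\ell\Big)\,dh.
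\]
Then $m\in W^{1,p}(\Omega')$ and $0\le m\le1$. For any Borel set $\Lambda\subseteq\R$, testing the invariance of $\one_\Lambda(w)$ with $\beta(m)\,\varphi$ gives
\begin{equation}\label{test}
\int_\Omega\one_\Lambda(w)\,\beta(m)\,L\varphi\,dx=-\int_\Omega\one_\Lambda(w)\,\varphi\,\beta'(m)\,(\sigma,Dm)\,dx.
\end{equation}
If $U(x)\ge k$ and $|\delta_hU(x)|<\ell$, then $U(x+h)\ge k/2$. Differentiating $m$ and using $(\sigma,Dw)=0$ and \eqref{key}, we find that a.\,e.\,on $\Omega'\cap\{U\ge k\}$
\begin{equation}\label{Dm}
|(\sigma,Dm)|\le\frac C{k\,r}\fint_{B_r}\D^\ell_h\,dh+\frac C\ell\fint_{B_r}|\sigma|\,|\delta_hDU|\,\one_{\{\ell/2\le|\delta_hU|<\ell\}}\,dh.
\end{equation}
To identify the limit of $m$ as $r\to0$, we will use that $\delta_{rh}w/r\to(Dw,h)$ and $\delta_{rh}U/r\to(DU,h)$ in $L^p(\Omega'\times B_1)$.

\smallskip
{\em Step 2: the case $g\in L^{p'}_\loc(\Omega)$.} Take $\ell=k/2$ and $\Lambda=\R$. As $r\to0$, both terms on the right of \eqref{Dm} tend to $0$ in $L^1(\Omega')$: the first by \eqref{tr2}, the second because $\delta_hDU\to0$ in $L^p$. Since $m\to\gamma(|Dw|)$ in measure, \eqref{test} gives \eqref{goal}.

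\smallskip
{\em Step 3: an energy bound between nearby levels.} From now on $N=2$. Let $0\le\eta\in C^\infty_c(\Omega)$ equal $1$ near $\overline{\Omega'}$, and let $\mu$ be the image under $w$ of the finite measure $(\eta\,|g|+|D\eta|\,|\sigma|)\,dx$. The closed sets
\[
\Lambda_A=\big\{t\in\R:\mu(]t-s,t+s[)\le A\,s\ \ \forall s>0\big\}
\]
increase, as $A\to\infty$, to a set of full measure, by the differentiation theorem for measures. Test \eqref{pair} with $\eta\,\psi(w)\,T_\ell(U-j)$, where $j\in\R$ and $0\le\psi\in C^1$, and let $\psi$ increase to the indicator of $]t-r,t+r[$. By \eqref{basic} we obtain
\begin{equation}\label{strip}
\int_{\{|w-t|<r,\ |U-j|<\ell\}}\eta\,|DU|^p\,dx\le C_1\,A\,r\,\ell\qquad\forall t\in\Lambda_A,\ j\in\R,
\end{equation}
where $C_1$ depends only on $H$ and $p$.

\smallskip
{\em Step 4: the error estimate.} Fix $A$, and $\theta>0$ such that $\beta=0$ on $[0,\theta]$. With $C_0$ as in \eqref{coer}, take any $M$ so large that
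\begin{equation}\label{M}
\frac{C_0\,C_1\,A\,M}{\pi\,\theta}\le\frac{(M/2)^p}{4\,C_0}.
\end{equation}
This is possible since $p>1$. We choose $\ell=M\,r$ and $\Lambda=\Lambda_A$, and set
\[
e_r=\fint_{B_r}\Big(\D_h^\ell+\int_0^1\D^\ell_{sh}\,ds\Big)\,dh.
\]
By \eqref{tr1}, $\int_{\Omega'}e_r\,dx\le2\,M\,r\,\omega(r)$. We claim that, with $C$ independent of $r$,
\begin{equation}\label{claim}
|(\sigma,Dm)|\le C\,e_r/r\qquad\text{a.\,e.\,on }\ \Omega'\cap\{U\ge k,\ w\in\Lambda_A,\ m\ge\theta\}.
\end{equation}
By \eqref{euler}, \eqref{coer} and Young's inequality, $|\sigma|\,|\delta_hDU|\le C\,(\D_h+|DU|^p)$. In view of \eqref{Dm}, it is therefore enough to show that at a.\,e.\,point $x$ of the set in \eqref{claim}
\begin{equation}\label{claim2}
|DU(x)|^p\fint_{B_r}\one_{\{|\delta_hU(x)|\ge\ell/2\}}\,dh\le C\,e_r(x).
\end{equation}

Suppose first that $2\,C_0\,|DU(x)|^p\le(M/2)^p$. For a.\,e.\,$(x,h)$, $U$ is absolutely continuous on the segment $[x,x+h]$. If $|\delta_hU(x)|\ge\ell/2$, let $s_0\le1$ be the first $s$ with $|\delta_{sh}U(x)|=\ell/2$. Since $|h|<r$, H\"older's inequality and \eqref{coer} give
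\[
(M/2)^p\le\int_0^{s_0}|DU(x+sh)|^p\,ds\le C_0\int_0^1\D^\ell_{sh}(x)\,ds+C_0\,|DU(x)|^p.
\]
Hence $|DU(x)|^p\le\int_0^1\D^\ell_{sh}(x)\,ds$ for these $h$, and \eqref{claim2} follows.

Suppose now that $2\,C_0\,|DU(x)|^p>(M/2)^p$. As $m(x)\ge\theta$, the set
\[
Y=\{h\in B_r:|\delta_hw(x)|<r,\ |\delta_hU(x)|<\ell\}
\]
has measure at least $\theta\,\pi\,r^2$. By \eqref{strip} with $t=w(x)$ and $j=U(x)$,
\[
\int_Y|DU(x+h)|^p\,dh\le C_1\,A\,M\,r^2.
\]
The two powers of $r$ agree, and this is the only place in the proof where $N=2$ is used. Averaging \eqref{coer} over $Y$ and using \eqref{M},
\[
|DU(x)|^p\le C_0\fint_Y\D^\ell_h(x)+|DU(x+h)|^p\,dh\le\frac{C_0}\theta\,e_r(x)+\frac12\,|DU(x)|^p.
\]
This proves \eqref{claim2} in the second case, and with it \eqref{claim}.

\smallskip
{\em Step 5: passage to the limit.} By \eqref{claim}, the right-hand side of \eqref{test} tends to $0$ as $r\to0$. Therefore
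\[
\int_\Omega\one_{\Lambda_A}(w)\,\beta\Big(\fint_{B_1}\chi\big((Dw,h)\big)\,\zeta\Big(\frac{(DU,h)}M\Big)\,dh\Big)\,L\varphi\,dx=0.
\]
Let $M\to\infty$ and then $A\to\infty$. We obtain \eqref{goal} with the integral restricted to $\{w\in\bigcup_A\Lambda_A\}$. The complement of this set is the preimage under $w$ of a null set, so $Dw=0$ a.\,e.\,on it \cite[Theorem 6.19]{LL}. There $\beta(\gamma(|Dw|))=\beta(1)=0$, and \eqref{goal} follows.
\end{proof}

\section{Rigidity}\label{Srig}

We give three conditions under which $w$ is constant. Since $\Omega$ is connected, in each case it suffices to fix $\eps\in\,]0,1[$ and show that $E=E_\eps$ is a null set. Constants may now depend on $\eps$. By \eqref{basic},
\begin{equation}\label{nondeg}
|DU|\ge c\,U>0\qquad\text{a.\,e.\,on }E.
\end{equation}

\begin{proposition}\label{rigA}
If $N=2$, then $w$ is constant.
\end{proposition}

\begin{proof}
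Let $\Psi=(w,U):\Omega\to\R\times\,]0,\infty[$ and $j=|\det D\Psi|$. On $E$ set $\vartheta=|\sigma|/|Dw|$. As $\sigma$ is orthogonal to $Dw$ in $\R^2$, \eqref{euler} and \eqref{nondeg} give
\[
\vartheta\,j=(\sigma,DU)>0,\qquad\vartheta\ge c\,U^{p-1}\qquad\text{a.\,e.\,on }E.
\]
Remove from $E$ a null set, so that these relations hold everywhere on it and $E$ is a countable union of Borel sets on each of which $\Psi$ and $D\Psi$ agree with a Lipschitz map and its gradient \cite[Chapter 6]{EG}. The area formula then applies to $\Psi$ on $E$. It shows that the functions
\[
\Phi(t,k)=\sum_{x\in E\cap\Psi^{-1}(t,k)}\vartheta(x),\qquad G(t,k)=\sum_{x\in E\cap\Psi^{-1}(t,k)}\frac{g(x)}{j(x)}
\]
are defined a.\,e.\,on $\R\times\,]0,\infty[$ and satisfy
\begin{equation}\label{area}
\iint\Phi\,dt\,dk=\int_E(\sigma,DU)\,dx<\infty,\qquad\iint k\,|G|\,dt\,dk\le\int_\Omega|g|\,U\,dx<\infty.
\end{equation}
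By Theorem \ref{transport} and \eqref{psi}, $\psi(w)\one_E$ is invariant for any bounded Borel $\psi$. Testing with $\phi(U)$, where $\phi\in C^1_c(]0,\infty[)$, and using the area formula again,
\[
\iint\psi(t)\,\phi'(k)\,\Phi(t,k)\,dt\,dk=\iint\psi(t)\,\phi(k)\,G(t,k)\,dt\,dk.
\]
Thus, for a.\,e.\,$t$, the function $\Phi(t,\cdot)$ is integrable on $]0,\infty[$ and has the locally integrable weak derivative $-G(t,\cdot)$. In particular it has a continuous representative.

On the other hand, the sum defining $\Phi(t,k)$ is either empty or at least $c\,k^{p-1}$. The continuous function $k\mapsto\Phi(t,k)/k^{p-1}$ therefore takes its values in $\{0\}\cup[c,\infty[$. By integrability it cannot stay in $[c,\infty[$, so it vanishes identically. Now \eqref{area} gives $|E|=0$.
\end{proof}

In the next two statements we assume that for each $k>0$ there is a function $b_k\ge0$ with
\begin{equation}\label{bk}
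g\le b_k\,U^{p-1}\qquad\text{a.\,e.\,on }\{U>k\}.
\end{equation}

\begin{proposition}\label{rigC}
If $U$ is bounded, $g\in L^{p'}_\loc(\Omega)$ and \eqref{bk} holds with $b_k\in L^{\exp}(\Omega)$, then $w$ is constant.
\end{proposition}

\begin{proof}
Suppose $|E|>0$. Let $M=\sup_EU$ and, for $k\in[M/2,M]$, let $A_k=E\cap\{U>k\}$. By Theorem \ref{transport}, \eqref{basic} and \eqref{nondeg},
\[
y(k):=\int_Eg\,(U-k)_+\,dx=\int_{A_k}(\sigma,DU)\,dx\ge c\,|A_k|.
\]
So the Lipschitz function $y$ is positive on $[M/2,M[$ and vanishes at $M$. By \eqref{bk}, \eqref{exp} and the monotonicity of $s\mapsto s\log(e+1/s)$,
\[
-y'(k)=\int_{A_k}g\,dx\le M^{p-1}\int_{A_k}b_{M/2}\,dx\le C\,y(k)\log\big(e+1/y(k)\big)
\]
for a.\,e.\,$k$. Hence the derivative of $\log\log(e+1/y)$ is bounded above on $[M/2,M[$. This contradicts $y(M)=0$.
\end{proof}

\begin{proposition}\label{rigD}
Let $N\ge3$. If the segments in $\{H=1\}$ are parallel and \eqref{bk} holds with $b_k\in L^{N-1}(\Omega)+L^\infty(\Omega)$, then $w$ is constant.
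\end{proposition}

\begin{proof}
Rotate the coordinates so that the segments are parallel to $e_N$. Since $H$ is constant on faces, \eqref{pair} gives $D'w=0$, and then $\sigma_N=0$ on $E$ by \eqref{basic}. In any open box $Q'\times I\Subset\Omega$ the function $w$ depends only on $x_N$, so there $E$ coincides, up to a null set, with $Q'\times A$ for some $A\subseteq I$. We draw two consequences.

First, $D'(\one_E\,\varphi)=\one_E\,D'\varphi$ in $\R^N$ for $\varphi\in C^\infty_c(\Omega)$, by a partition of unity. By density this also holds for $\varphi=U$.

Second, $\one_E\,\psi(x_N)$ is invariant for any bounded Borel $\psi$. Indeed, for $\phi\in C^\infty_c(Q')$ the function $j(s)=\int\sigma_N(x',s)\,\phi(x')\,dx'$ belongs to $W^{1,1}(I)$, with
\[
j'(s)=\int\big(\sigma'(x',s),D'\phi(x')\big)-g(x',s)\,\phi(x')\,dx'.
\]
As $j=0$ a.\,e.\,on $A$, also $j'=0$ a.\,e.\,on $A$. Together with $\sigma_N=0$ on $E$, this proves the identity in \eqref{inv} for products $\phi(x')\,\alpha(x_N)$ supported in the box. It extends to $C^\infty_c(\Omega)$ by density and a partition of unity, and then to $\T_c$ and $\T_U$.

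Suppose $|E|>0$. We use the test functions $(U-k)_+$ with $k>0$ rational, together with \eqref{basic} and \eqref{nondeg}. By Fubini's theorem there is $s$ such that $Z=(\one_EU)(\cdot,s)$ is a non-zero element of $W^{1,p}(\R^{N-1})$ and, for all rational $k>0$, we have $b_k(\cdot,s)\in L^{N-1}+L^\infty$ and
\[
c\int_{\{Z>k\}}Z^{p-1}|D'Z|\,dx'\le\int_{\{Z>k\}}(\sigma,DU)(x',s)\,dx'=\int g(x',s)\,(Z-k)_+\,dx'.
\]
We may also assume $D'Z\ne0$ a.\,e.\,on $\{Z>0\}$, because $(\sigma',D'U)=(\sigma,DU)>0$ on $E$.

Take rationals $0<k_0<k<\sup Z$ and let $\phi=(Z^p-k^p)_+\in W^{1,1}(\R^{N-1})$. By \eqref{bk}, H\"older's inequality and \eqref{Sob} with $n=N-1$,
\[
0<\|D'\phi\|_1\le C\int b_{k_0}(x',s)\,\phi\,dx'\le C\,\|b_{k_0}(\cdot,s)\|_{L^{N-1}(\{Z>k\})}\,\|D'\phi\|_1.
\]
Since $D'Z\neq0$ a.\,e.\,on $\{Z>0\}$, the set $\{Z=\sup Z\}$ is null. Hence $|\{Z>k\}|\to0$ as $k\uparrow\sup Z$, and the last display fails for $k$ close to $\sup Z$.
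\end{proof}

\section{Non-uniqueness in higher dimensions}\label{Sex}

\begin{proof}[Proof of Theorem \ref{Mth2}]
Let $\|x\|_*=\max_{z\in K}(x,z)$ be the dual norm, let $S=[-e_N,e_N]$, and set
\[
X(x)=\big(x',x_N-T_1(x_N)\big),\qquad d(x)=\|X(x)\|_*.
\]
By \eqref{belt}, the convex function $s\mapsto\|(x',s)\|_*$ is minimal at $s=0$. Thus $d$ is the distance from $S$ in the norm $\|\cdot\|_*$. It is convex and comparable to $\dist(\cdot,S)$, and $Dd\in K$ a.\,e. Moreover $(X,Dd)=d$ a.\,e., by homogeneity of the norm. Define
\[
\Omega=\{d<1\},\qquad u=1-d,\qquad\xi=-X/d.
\]
Since $\|\xi\|_*=1$, the equality case of Young's inequality shows that $z\in\Face(\xi)$ whenever $z\in K$ and $(\xi,z)=1$. This applies to $z=Du$. In the slab $\{|x_N|<1\}$ we have $\xi_N=0$ and $Du\in K'\times\{0\}$, so \eqref{belt} gives more:
\begin{equation}\label{slab}
Du+s\,e_N\in\Face(\xi)\qquad\text{for }|s|\le\delta,\quad\text{a.\,e.\,in }\Omega\cap\{|x_N|<1\}.
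\end{equation}
The field $\xi$ is bounded, and it is locally Lipschitz outside $S$, where
\begin{equation}\label{gex}
g:=-\Div\xi=\frac{\Div X-1}d=\begin{cases}(N-2)/d&\text{if }|x_N|<1,\\ (N-1)/d&\text{if }|x_N|>1.\end{cases}
\end{equation}
As $N\ge3$, we have $g\in L^1(\Omega)$, and a cut-off vanishing on the $r$-neighbourhood of $S$ can be chosen with gradient of $L^1$ norm $O(r^{N-2})\to0$. Hence $-\Div\xi=g$ in distributions on all of $\Omega$. The reaction
\[
f(x,t)=g(x)\,\min\{t/u(x),2\}^{p-1}
\]
satisfies {\em ii)}, {\em iii)} and $0\le f\le C/\dist(\cdot,S)$.

Take any $\alpha$ with $\alpha-1\in C^1_c(]-1,1[)$, $1\le\alpha\le2$ and $|\alpha'|\le\delta$. The function $v=\alpha(x_N)\,u$ is Lipschitz and vanishes on $\partial\Omega$. By \eqref{slab},
\[
Dv=\alpha\,\Big(Du+\frac{u\,\alpha'}\alpha\,e_N\Big)\in\Face(\alpha^{p-1}\xi)\qquad\text{a.\,e.\,in }\Omega.
\]
Since $\alpha'\,\xi_N=0$, we also have $-\Div(\alpha^{p-1}\xi)=\alpha^{p-1}g=f(\cdot,v)$. Proposition \ref{propEL} gives $v\in C_+(J)$, and the admissible $\alpha$ span an infinite-dimensional space.
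\end{proof}

\begin{remark}\label{remex}
The same computation gives two variants.
\begin{itemize}
\item On $\Omega=\R^N$, $N\ge3$, all the functions $v=\alpha(x_N)\,e^{-d}$ are critical points, with flux $v^{p-1}\xi$, for the reaction $(g(x)-p+1)\,t^{p-1}$. So the Coulomb-type potential \eqref{gex} has infinitely many independent positive ground states.
\item For $N=2$ the distribution $-\Div\xi$ is a non-negative measure, whose singular part is a multiple of the length measure on $S$. With the Radon measure $\nu=-u^{1-p}\Div\xi$, all the functions $v=\alpha(x_N)\,u$ solve $-\Div(\alpha^{p-1}\xi)=v^{p-1}\nu$, and $\alpha^{p-1}\xi\in\partial H(Dv)$. Thus case (a) of Theorem \ref{Mth} fails for measure coefficients.
\end{itemize}
\end{remark}

\section{Main result}\label{Smain}

We need the non-smooth Picone inequality of \cite{M} in an integrated form that keeps its remainder.

\begin{lemma}[Picone inequality]\label{picone}
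Let $u\in C_+(J)$, let $\xi$ be as in \eqref{EL} and set $a=f(\cdot,u)/u^{p-1}$. If $0\le v\in W^{1,p}_0(\Omega)$ and $a_-\,v^p\in L^1(\Omega)$, then
\[
\int_\Omega P\,dx+\frac1p\int_\Omega a\,v^p\,dx\le\int_\Omega H(Dv)\,dx,
\]
where $\tau=v/u$ and $P=H(Dv)-H(\tau Du)-(\tau^{p-1}\xi,Dv-\tau Du)\ge0$.
\end{lemma}

\begin{proof}
We have $P\ge0$ because $\tau^{p-1}\xi\in\partial H(\tau Du)$. By Lemma \ref{approx}, choose $v_n\in\T_c$ with $0\le v_n\le v$ and $(v_n,Dv_n)\to(v,Dv)$ in $L^p$ and a.\,e. Define $P_n\ge0$ like $P$, with $v_n$ and $\tau_n=v_n/(u+1/n)$ in place of $v$ and $\tau$. By \eqref{euler},
\[
\frac1p\Big(\xi,D\frac{v_n^p}{(u+1/n)^{p-1}}\Big)=\tau_n^{p-1}(\xi,Dv_n)-(p-1)\,\tau_n^p\,H(Du)=H(Dv_n)-P_n.
\]
Hence \eqref{EL} gives
\[
\int_\Omega P_n\,dx+\frac1p\int_\Omega\frac{f(x,u)\,v_n^p}{(u+1/n)^{p-1}}\,dx=\int_\Omega H(Dv_n)\,dx.
\]
The second integrand is at least $-a_-\,v^p$, so Fatou's lemma applies.
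\end{proof}

\begin{proof}[Proof of Theorem \ref{Mth}]
Fix $u\in C_+(J)$. It is a.\,e.\,positive by Lemma \ref{pos}. Let $\xi$ and $a$ be as in Lemma \ref{picone}.

\smallskip
{\em Step 1: minimality.} Let $0\le v\in W^{1,p}_0(\Omega)$ with $F(\cdot,v)\in L^1(\Omega)$. By {\em iii)},
\[
R:=F(\cdot,u)-F(\cdot,v)+\frac ap\,(v^p-u^p)=\int_u^v\Big(a-\frac{f(\cdot,t)}{t^{p-1}}\Big)\,t^{p-1}\,dt\ge0.
\]
As $a\,u^p\in L^1(\Omega)$, this implies $a_-\,v^p\in L^1(\Omega)$. Lemma \ref{picone} and \eqref{id} then give
\begin{equation}\label{gap}
J(v)-J(u)\ge\int_\Omega P+R\,dx\ge0.
\end{equation}

\smallskip
{\em Step 2: two critical points give a flat pair.} Let $v\in C_+(J)$. Step 1 applies to $v$ as well, so $J(u)=J(v)$, and $P=R=0$ a.\,e.\,by \eqref{gap}. From $R=0$ we get, for a.\,e.\,$x$,
\begin{equation}\label{between}
f(x,t)=a(x)\,t^{p-1}\qquad\text{for all $t$ between $u(x)$ and $v(x)$}.
\end{equation}
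From $P=0$ we get $Dv\in\Face(\tau^{p-1}\xi)$. By scaling,
\begin{equation}\label{face}
D\log u,\ D\log v\in\Face(\xi/u^{p-1})\qquad\text{a.\,e.}
\end{equation}
Define
\[
w=\frac12\arctan\log\frac vu,\qquad U=e^w\,u,\qquad\sigma=e^{(p-1)w}\,\xi,\qquad g=e^{(p-1)w}f(\cdot,u).
\]
By Lemma \ref{pos}, $w\in W^{1,p}_\loc(\Omega)\cap L^\infty(\Omega)$. Since $H(D\log v)=H(D\log u)$ by \eqref{face}, we have $u\,|Dw|\le C\,|Du|$, so $U\in\T_u\subseteq W^{1,p}_0(\Omega)$. Furthermore,
\[
\frac{DU}U-Dw=D\log u,\qquad\frac{DU}U+Dw=D\log u+\frac{D\log v-D\log u}{1+\log^2(v/u)}.
\]
Both vectors lie in the convex set $\Face(\xi/u^{p-1})$. Hence $DU\pm U\,Dw\in\Face(\sigma)$ and $(\xi,Dw)=0$. Testing \eqref{EL} with $e^{(p-1)w}\varphi$, $\varphi\in C^\infty_c(\Omega)$, gives $-\Div\sigma=g$. Therefore $(U,w)$ is a flat pair.

Since $U$ lies between $u$ and $v$, \eqref{between} gives $g=f(\cdot,U)$. By {\em iii)}, condition \eqref{bk} holds with $b_k=f(\cdot,k)_+/k^{p-1}$.

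\smallskip
{\em Step 3: proportionality.} In case (b), and also when $N=1$, the faces are points, so $Dw=0$. When $N=2$ we apply Proposition \ref{rigA}. In case (c) with $N\geq 3$, $U$ is bounded by Lemma \ref{bdd}, so $|g|\le f^*(\cdot,\sup U)\in L^{p'}_\loc(\Omega)$ and Proposition \ref{rigC} applies. In case (d) we apply Proposition \ref{rigD}.

In all cases $w$ is constant. This means that $v=t\,u$ for some $t>0$, and then $f(\cdot,t\,u)=t^{p-1}f(\cdot,u)$ by \eqref{between}. Conversely, suppose this identity holds for some $t>0$. By {\em iii)},
\[
F(\cdot,t\,u)=F(\cdot,u)+\frac{t^p-1}p\,f(\cdot,u)\,u\in L^1(\Omega),
\]
and $t\,u$ satisfies \eqref{EL} with the field $t^{p-1}\xi$. Thus $t\,u\in C_+(J)$, and assertion {\em (1)} is proved. Assertion {\em (2)} follows from it, because $u>0$ a.\,e.

\smallskip
{\em Step 4: autonomous reactions.} Let $q(s)=f(s)/s^{p-1}$ and suppose $C_+(J)\ne\{u\}$. By {\em (1)}, $q(t\,u)=q(u)$ a.\,e.\,for some $t\ne1$. Since $u\in W^{1,p}(\R^N)$, every open subinterval of $]0,\sup u[$ has a preimage of positive measure; otherwise a non-constant truncation of $u$ would have zero gradient. By continuity, $q(t\,s)=q(s)$ on $]0,\sup u[$. Iterating this identity towards $0$, we see that the monotone function $q$ equals $q(0^+)$ on that interval. Hence $a$ is a constant $\lambda$. Lemma \ref{picone} now gives
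\[
\frac\lambda p\int_\Omega v^p\,dx\le\int_\Omega H(Dv)\,dx\qquad\text{for all }0\le v\in W^{1,p}_0(\Omega),
\]
and equality holds for $v=u$ by \eqref{id}. This is assertion {\em (3)}.
\end{proof}

\begin{remark}[{\em Non-convex energies}]\label{remnc}
Let $H$ be continuous, positively $p$-homogeneous and positive outside the origin. Its convex envelope $H^{**}$ satisfies {\em i)}; denote the corresponding functionals by $J^{**}$ and $J_u^{**}$. By the relaxation theorem \cite[Chapter X]{ET}, any $\varphi\in C^\infty_c(\Omega)$ is the uniform limit of Lipschitz functions $\varphi_n$, supported in a fixed compact subset of $\Omega$, with $\int H(D\varphi_n)\,dx\to\int H^{**}(D\varphi)\,dx$. For $u\in C_+(J)$ this gives $J_u(u)\le J^{**}_u(\varphi)$, and the inequality extends to all $\varphi\in V_u$ by Lemma \ref{approx} and mollification. Taking $\varphi=u$ we see that $J(u)=J^{**}(u)$, and it follows that $u\in C_+(J^{**})$. Since $J\ge J^{**}$, and since $J_{tu}(t\,v)=t^pJ_u(v)$ whenever $f(\cdot,t\,u)=t^{p-1}f(\cdot,u)$, cases (a) and (c) of Theorem \ref{Mth} hold for $H$ as well.
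\end{remark}

\end{document}
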